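# Anomalous diffusion under arbitrary linear forces: attraction by the exact solutions and decay of the entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlinear Fokker-Planck equation $\partial_t p^\mu=-\nabla\cdot(Fp^\mu)+\nabla\cdot(D\nabla p^\nu)$ in $n$ dimensions, with an arbitrary affine force $F=k(t)+A(t)x$ and a diffusion tensor $D(t)\ge0$ that may be singular. It has exact $q$-Gaussian solutions with $q=1+\mu-\nu$. For $\nu>\mu>0$ we prove that such a solution attracts *all* solutions of the same mass *if and only if* its width, in the frame carried by the force, diverges in every direction. When the widths double at comparable rates, the generalized free energy contracts by a fixed factor at each doubling, for every initial condition of finite free energy. In particular, relaxation is exponential for every stable constant $A$ and constant $D$ satisfying Kalman's rank condition. The contraction also holds for $n/(n+2)<\nu/\mu<1$, for data lying between two exact solutions.

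---

Diffusion with a density-dependent coefficient occurs in flow through porous media, in surface growth and in kinetic models of gases. Its link with the entropic form

$$S_q[p]=\frac{1-\int dx\,p^q}{q-1}\tag{1}$$

was exhibited by Plastino and Plastino [1] and by Tsallis and Bukman [2]. The latter showed that the maximizers of $S_q$ give exact time-dependent solutions of a one-dimensional nonlinear Fokker-Planck equation with force $k_1-k_2x$. These solutions start from very special initial conditions. Here we determine when they describe *every* initial condition, for the equation

$$\partial_t p^\mu=-\nabla\cdot(Fp^\mu)+\nabla\cdot[D(t)\nabla p^\nu],\qquad F=k(t)+A(t)x,\quad x\in\mathbb R^n. \tag{2}$$

We take $\mu,\nu>0$. The coefficients are only required to be locally integrable in time. The force need not derive from a potential, and the symmetric matrix $D\ge0$ may have any rank.

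Several particular cases have been studied. Exact solutions are known for isotropic time-dependent coefficients [3], for a planar curl force [4], and for ellipsoidal profiles without drift [5]. For isotropic diffusion, attraction is classical [6], and sharp rates follow from an inequality between the entropy and its production [7]. That inequality fails when $D$ is singular. For singular $D$, Arnold and Erb [8] obtained sharp rates for the *linear* equation with constant coefficients.

The closest nonlinear results concern kinetic equations, where diffusion acts on the velocity alone. Brigati, Carlier and Dolbeault [9] found the fundamental solution of $\partial_t\rho+v\cdot\nabla_x\rho=\Delta_v\rho^m$. They proved convergence to it, without a rate, for data trapped between two self-similar profiles. Carrillo, Koo and Song [10] obtained exponential relaxation on the torus, conditional on bounds for macroscopic quantities. For $\nu>\mu$ we shall need no such bounds, and the force may transmit the diffusion through any number of intermediate variables.

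It is useful to begin with normal diffusion. Put $\rho=p^\mu$ and $m=\nu/\mu$, and let

$$\dot x_M=k+Ax_M,\qquad \dot G=AG,\qquad G(0)=I.$$

For any $m$, the substitution $x=x_M+Gy$, $f=\rho\det G$ removes the force:

$$\partial_tf=\nabla\cdot(\widetilde D\nabla f^m),\qquad \widetilde D=(\det G)^{1-m}G^{-1}DG^{-T}. \tag{3}$$

If $m=1$, then $f(t)$ is the convolution of $f(0)$ with a Gaussian of covariance $2\int_0^t\widetilde D$. The initial shape is therefore forgotten exactly when this matrix diverges in all directions. We shall find a criterion of the same kind for $m>1$, where superposition is unavailable.

Now let $m>n/(n+2)$, $m\ne1$, and define

$$g_e(z)=\Big[\frac{m-1}{m}\,(e-V)\Big]_+^{N},\qquad V=\frac{|z|^2}{2},\qquad N=\frac1{m-1}, \tag{4}$$

with $e>0$ if $m>1$ and $e<0$ if $m<1$. Fix a mass $M>0$ and choose $c$ so that $\int g_c=M$. For any $\Sigma(0)>0$, an exact solution of Eq. (2) is

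$$\rho_*=(\det\Sigma)^{-1/2}\,g_c\big(\Sigma^{-1/2}(x-x_M)\big), \tag{5}$$

$$\dot\Sigma=A\Sigma+\Sigma A^T+2(\det\Sigma)^{(1-m)/2}D. \tag{6}$$

This is a routine extension of [2–5], verified below. The function $p_*=\rho_*^{1/\mu}$ is a $q$-Gaussian with $q=1+\mu-\nu$. For $n=1$ and $A=-k_2$, Eq. (6) is linear in $\Sigma^{(m+1)/2}$ and gives the solution of [2].

The *comoving width* is $\Gamma=G^{-1}\Sigma G^{-T}$. It obeys $\dot\Gamma=2(\det\Gamma)^{(1-m)/2}\widetilde D$, so it is nondecreasing. It exists for all times because the right side grows sublinearly. For a solution $\rho$ of mass $M$, the excess free energy is

$$H=(\det\Sigma)^{\frac{m-1}2}\big(S_m[\rho_*]-S_m[\rho]\big)+\frac12\int dx\,(x-x_M)\cdot\Sigma^{-1}(x-x_M)\,(\rho-\rho_*). \tag{7}$$

Our results are the following.

**(I)** *Let $m>1$. Then $\|\rho(t)-\rho_*(t)\|_{L^1}\to0$ for every nonnegative initial condition of mass $M$ if and only if*

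$$\lambda_{\min}(\Gamma(t))\to\infty\qquad(t\to\infty). \tag{8}$$

**(II)** *Let $m>1$, and suppose that times $0=t_0<t_1<\cdots$ satisfy*

$$2\,\Gamma(t_i)\le\Gamma(t_{i+1})\le K\,\Gamma(t_i). \tag{9}$$

*There is $\theta<1$, depending only on $m,n,K$, such that every solution with $H(0)<\infty$ obeys*

$$H(t)\le\theta^{\,i}H(0)\qquad(t\ge t_i). \tag{10}$$

*Moreover $\|\rho-\rho_*\|_{L^1}^2\le C(m,n,M)\,H$.*

**(III)** *For $n/(n+2)<m<1$, statement (II) holds if $\rho(0)$ lies between two profiles (5) with the given $\Sigma(0)$ and $x_M(0)$. The constants then also depend on these two profiles.*

We first specify what a solution is. Call $\widetilde D$ *regular* if it is piecewise constant and positive definite. On each piece, a linear change of variables turns Eq. (3) into $\partial_tf=\Delta f^m$, for which we use these standard facts [6,11]:

- The flow conserves mass, preserves order and contracts $L^1$ distances.
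- For $m>1$ and smooth compactly supported data, $f$ is continuous and is smooth where positive. Also $\partial_tf$ is locally integrable, and $f|\nabla f^{m-1}|^2$ is integrable in space and time.
- For $m<1$, $f$ is smooth and positive at positive times.

Let $f_1,f_2$ have regular tensors and the same bounded initial datum, trapped as in (III) if $m<1$. Following [12], note that

$$\partial_t[f_1(y)-f_2(y')]=\big(\widetilde D_1^{1/2}\nabla_y+\widetilde D_2^{1/2}\nabla_{y'}\big)^2\,[f_1^m(y)-f_2^m(y')].$$

Apply Kato's inequality and test with a mollifier in $y-y'$ of width $\epsilon$. Since $\|\widetilde D_1^{1/2}-\widetilde D_2^{1/2}\|^2\le\|\widetilde D_1-\widetilde D_2\|$, on bounded time intervals we get

$$\|f_1(t)-f_2(t)\|_{L^1}\le2\sup_{|h|\le\epsilon}\|f(0,\cdot+h)-f(0)\|_{L^1}+\frac C{\epsilon^2}\int_0^t\|\widetilde D_1-\widetilde D_2\|. \tag{11}$$

Thus regular approximations of any $\widetilde D$ in $L^1_{\rm loc}$ give a unique limit, which we call the solution. For $m>1$, contraction extends it to all integrable data. Our estimates will be derived for regular tensors and, when $m>1$, smooth compactly supported data. We then pass to the limit.

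Next we scale out the width. Let

$$\dot L=(\det L)^{1-m}\widetilde DL^{-T},\qquad L(0)=\Sigma(0)^{1/2}.$$

Then $LL^T=\Gamma$, and $B=L^{-1}\dot L$ is symmetric and nonnegative. The function $g(t,z)=f(t,Lz)\det L$ satisfies

$$\partial_tg=\nabla\cdot[\,g\,B(t)\nabla\xi\,],\qquad \xi=P(g)+V,\qquad P(g)=\frac m{m-1}g^{m-1}. \tag{12}$$

Each $g_e$ is stationary, which proves Eq. (5). The matrix $\Phi(t,s)=L(t)^{-1}L(s)$ solves $\partial_t\Phi=-B\Phi$. The local entropy production is $\sigma=g\,\nabla\xi\cdot B\nabla\xi$.

Take $m>1$. As in the kinetic formulation of [13], we resolve $g$ into energy levels. Let $w_e=\partial_eg_e$, so that $\nabla g_e=-zw_e$ and $g_e=(m-1)(e-V)w_e$. For a function $\phi(z,e)$, define sums over occupied and empty levels:

$$\langle\phi\rangle_+=\int dz\int_V^{\xi}de\,w_e\,\phi,\qquad \langle\phi\rangle_-=\int dz\int_\xi^\infty de\,w_e\,\phi. \tag{13}$$

The second is used only when $\phi$ vanishes for large $e$. For test functions $\phi$ and vector fields $b$ that are smooth in $z$ and Lipschitz in $e$, we have

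$$\pm\frac d{dt}\langle\phi\rangle_\pm=-\int g\,B\nabla\xi\cdot(\nabla_z\phi)(z,\xi)-\int\sigma\,(\partial_e\phi)(z,\xi), \tag{14}$$

$$\int g\,b(z,\xi)\cdot\nabla\xi=\pm\big\langle z\cdot b-(m-1)(e-V)\nabla_z\cdot b\big\rangle_\pm. \tag{15}$$

For (14), test Eq. (12) with $\phi(z,\max(P,\epsilon)+V)$ and let $\epsilon\to0$. For (15), integrate the divergence of $\int_V^\xi g_e\,b\,de$ over space and use the two identities for $w_e$. The lower signs follow because the sum of the two brackets is independent of $g$, and vanishes for the integrand in (15).

Since $\langle e\rangle_+=\int[g^m/(m-1)+Vg]$, Eq. (14) gives $\dot H=-\int\sigma$. Also, for every $\ell\ge0$,

$$H\le\langle(e-\ell)_+\rangle_++\langle(\ell-e)_+\rangle_-, \tag{16}$$

with equality at $\ell=c$. Indeed, the right side is $\langle e\rangle_+-\ell M$ plus a constant depending on $\ell$. At $g=g_c$ it is nonnegative, and it is zero if $\ell=c$.

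Separating the levels with $|e-c|<\epsilon\le c$ from the others gives $\|g-g_c\|_{L^1}\le C\epsilon+H/\epsilon$. Together with $\|g-g_c\|_{L^1}\le2M$, this proves the last assertion of (II).

We now prove (10). Consider one interval $[s,T]=[t_i,t_{i+1}]$, and put $\bar B=\int_s^TB\,dt$. By (9), ${\rm tr}\,\bar B\le\frac n2\ln K$ and $\|\Phi(T,s)\|^2\le1/2$. For a unit vector $a$, completing a square gives

$$\frac d{dt}|\Phi a-a|^2\le\tfrac12\,a\cdot Ba.$$

Hence $a\cdot\bar Ba\ge2(1-2^{-1/2})^2>1/6$. Consequently all sufficiently close regular approximations satisfy

$$\bar B\ge I/6,\qquad {\rm tr}\,\bar B\le\kappa:=1+\tfrac n2\ln K. \tag{17}$$

We show in three steps that (17) implies $H(T)\le C[H(s)-H(T)]$. The constants depend only on $m,n,\kappa$.

*(a) The entropy production controls the variation of $\xi$ near the origin.* The use of controlled paths here is inspired by [14]. Choose a smooth nondecreasing $\Theta$, equal to $e-1$ on $[1/2,4]$, with $\Theta'$ supported in $(1/4,5)$. Put $\zeta=\Theta(\xi)$ and $r=1/(4+24\kappa)$.

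On $|z|\le1/2$, the density is bounded above and away from zero wherever $1/4<\xi<5$. Thus in this ball

$$\partial_t\zeta=\beta(z,\xi)\nabla\cdot(gB\nabla\xi),$$

where $\beta=\Theta'(\xi)P'(g)$ is smooth and supported in that band.

Let $\varphi$ be a cutoff equal to $1$ on $|z|\le r$ and supported in $|z|<2r$. Given $|h_T|\le2r$, set

$$h(t)=\Big(\int_s^tB\Big)\bar B^{-1}h_T,\qquad \delta\zeta=\zeta(t,z+h(t))-\zeta(t,z),\qquad Y=\int\varphi^2(\delta\zeta)^2.$$

Both arguments of $\zeta$ stay in $|z|\le1/2$. Moreover $Y(s)=0$ and $h(T)=h_T$.

Differentiate $Y$ and integrate by parts. Derivatives falling on $\delta\zeta$ or on the argument $\xi$ of $\beta$ give terms bounded by $C\int\sigma$ over the band. Derivatives falling on $\varphi$ or on the argument $z$ of $\beta$ give terms bounded by

$$C({\rm tr}B)^{1/2}\,Y^{1/2}\Big(\int_{1/4<\xi<5}\sigma\Big)^{1/2}.$$

The term containing $\dot h=B\bar B^{-1}h_T$ has the same bound. Therefore $\dot Y\le({\rm tr}B)Y+C\int_{1/4<\xi<5}\sigma$. Gronwall's inequality and integration over $h_T$ yield

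$$\iint_{|z|,|z'|<r}|\zeta(T,z)-\zeta(T,z')|^2\le C\int_s^T\!dt\int_{1/4<\xi<5}\sigma. \tag{18}$$

*(b) A virial identity extends this control to all of space.* Let $\psi(e)\ge0$ be 1-Lipschitz and vanish for $e\ge4$. Fix either sign, and put

$$X=\langle\psi\rangle_\pm(T),\qquad J=\int_s^T\!dt\int_{\xi\in{\rm supp}\,\psi}\sigma.$$

By (14), $\langle\psi\rangle_\pm(t)\le X+J$ throughout the interval.

Let $\eta(z)$ be the spatial density of $\langle\psi\rangle_\pm$. Then $g\,\psi(\xi)^2\le C\eta$. To see this, put $a=\psi(\xi)>0$. We have $\psi\ge a/2$ within distance $a/2$ of $\xi$. Since $g\propto P^N$ and $P\le4$, we also have $|g_{\xi\mp a/2}-g|\ge ag/C$. By the Cauchy-Schwarz inequality it follows that

$$\int_s^T\!dt\int g\,\psi(\xi)\,|B\nabla\xi|\le C\mathcal R,\qquad \mathcal R:=J+\sqrt{JX}. \tag{19}$$

Choose a smooth field $b(z)$ equal to $z/|z|^n$ for $|z|\ge r$, and set

$$\chi_{ij}=z_ib_j-(m-1)(e-V)\,\partial_ib_j.$$

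By (14) and (19), each $\langle\psi\chi_{ij}\rangle_\pm$ varies by at most $C\mathcal R$ during $[s,T]$. By (15), applied to $\psi B\bar B^{-1}b$, and by (19),

$$\Big|\int_s^Tdt\sum_{ij}(B\bar B^{-1})_{ij}\langle\psi\chi_{ij}\rangle_\pm\Big|\le C\mathcal R.$$

Replace the brackets by their values at $T$, at a further cost $C\mathcal R$. Since $\int_s^TB\bar B^{-1}dt=I$, we obtain

$$\Big|\Big\langle\psi\sum_i\chi_{ii}\Big\rangle_\pm(T)\Big|\le C\mathcal R.$$

For $r\le|z|\le\sqrt8$, the field $b$ is divergence free and $\sum_i\chi_{ii}=|z|^{2-n}\ge1/C$. Larger $|z|$ do not contribute, because $V\le e\le4$. Absorbing $\sqrt{JX}$ gives

$$X\le C\int_{|z|<r}\eta(T,z)\,dz+CJ. \tag{20}$$

*(c) Summation over levels.* Define $\psi_\lambda(e)=[\min(e-\lambda,\,4\lambda-e)]_+$. In $|z|<r$, the density of $\langle\psi_1\rangle_+$ is at most $C\zeta_+^2$. The density of $\langle(1-e)_+\rangle_-$ is at most $C\zeta_-^2$. If $\zeta(T)\le0$ on half of this ball, (18) bounds the integral of $\zeta_+^2$ over the ball. Likewise it bounds that of $\zeta_-^2$ if $\zeta(T)\ge0$ on half of the ball.

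Equation (12) is invariant under $g\mapsto\lambda^Ng(z/\sqrt\lambda)$, which multiplies all levels by $\lambda$. Free energy and entropy production scale by the same factor. Hence (18) and (20) give, at time $T$,

$$\begin{aligned}
\langle\psi_\lambda\rangle_+&\le C\int_s^T\!dt\int_{\lambda/4<\xi<5\lambda}\sigma&&\text{if }\xi\le\lambda\text{ on at least half of }|z|<r\sqrt\lambda,\\
\langle(\lambda-e)_+\rangle_-&\le C\int_s^T\!dt\int\sigma&&\text{if }\xi\ge\lambda\text{ on at least half of }|z|<r\sqrt\lambda.
\end{aligned}\tag{21}$$

Let $\ell$ be the supremum of the $\lambda>0$ satisfying the second condition, with $\ell=0$ if there are none. It is finite because $g$ is bounded. The first condition holds for all $\lambda>\ell$. Since $\xi$ is continuous, both conditions hold at $\ell$ when $\ell>0$.

For $\ell>0$ we have $(e-\ell)_+\le6\sum_{j\ge0}\psi_{2^j\ell}(e)$. For $\ell=0$ we use $e\le6\sum_{j\in\mathbb Z}\psi_{2^j}(e)$. The corresponding bands overlap at most five times. Thus (16) and (21) give

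$$H(T)\le C\int_s^T\!dt\int\sigma=C\,[H(s)-H(T)].$$

Iteration proves (10) with $\theta=C/(1+C)$. For general data, approximate at fixed mass with convergence of $H(0)$, and use Fatou's lemma. This completes (II).

Statement (III) needs only a change of weights. By comparison, $e_0\le\xi\le e_1<0$ at all times, and we restrict the levels in (13) to $[e_0,e_1]$. Now $w_e$ is comparable to $g/(1+|z|^2)$.

Apply (14) to $e-c$ times the square of an expanding cutoff. As $g\le g_{e_1}$ is integrable, this shows that $\sigma$ is integrable and $\dot H=-\int\sigma$. The cutoffs can then be removed from (14) for bounded Lipschitz $\phi$. They can be removed from (15) for $b=O(|z|^{-1})$ with $\nabla b=O(|z|^{-2})$.

Step (a) holds with $r=1$ and $\zeta=\xi-\ell$, where $\ell$ is a median of $\xi(T)$ in the unit ball. In step (b), take $\psi=(e-\ell)_\pm$, for which $g\psi(\xi)^2\le C(1+|z|^2)\eta$. Outside the unit ball choose

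$$b=\frac z{|z|^2}+\Lambda\frac z{|z|^n},$$

with $\Lambda=0$ if $n\le2$. The $\chi_{ij}$ and $\partial_e\chi_{ij}$ are bounded. Both $b$ and $\nabla_z\chi_{ij}$ are $O(|z|^{-1})$, which compensates the extra weight in (19). Finally,

$$\sum_i\chi_{ii}=1+\Lambda|z|^{2-n}-(1-m)(n-2)\Big(\frac12+\frac{|e|}{|z|^2}\Big).$$

This is bounded below by a positive constant on $|z|\ge1$. For $n\le2$ this is immediate. For $n\ge3$ it holds for large $\Lambda$, because $(1-m)(n-2)<2$. Thus (20) holds for both signs. Since $\eta\le C\zeta^2$ in the unit ball, (16) and (18) finish the proof.

We return to $m>1$ and prove (I). If (8) fails, monotonicity of $\Gamma$ gives a vector $a$ with $|L^{-1}a|^2=a\cdot\Gamma^{-1}a$ bounded away from zero. Translation invariance of Eq. (3) shows that $g_c(z-L^{-1}a)$ is a solution, and it does not converge to $g_c$. So (8) is necessary.

For sufficiency, the $L^1$ contraction allows us to take smooth compactly supported data. Then $g\le g_{e_1}$ at all times, for some $e_1$. Some widths may now grow arbitrarily faster than others, so the preceding argument does not apply. We establish compactness of the orbit and then identify its limit points.

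Compactness comes from a Minkowski convolution of $u=\sqrt{2P}$. The role of this power of the density is known from work on concavity [15]. Equation (12) reads $\partial_tu=\mathcal F[u]$, where

$$\mathcal F[u]=\frac{u^2\,{\rm tr}(B\nabla^2u)+(2N+1)\,u\,\nabla u\cdot B\nabla u+u\,{\rm tr}B}{2N}+z\cdot B\nabla u. \tag{22}$$

The hemisphere $u_R(h)=\sqrt{R^2-|h|^2}$ is stationary for every $B$. Define

$$v(t,z)=\min_{|h|\le R}\,[u(t,z+h)-u_R(h)].$$

We claim that $\int v_+^{2N}dz$ is nondecreasing.

First add a small $\epsilon>0$ to $f(0)$. Then $u$ is smooth and positive, and $v_+$ has bounded support on any given finite time interval. The minimum is attained at some $|h|<R$, where $\nabla u(z+h)=\nabla u_R(h)$. At a point with $v>0$, put

$$\lambda=u_R(h)/v,\qquad h'=h+\lambda(z'-z),\qquad \tilde v(t',z')=u(t',z'+h')-u_R(h').$$

The smooth function $\tilde v$ touches $v$ from above at $(t,z)$. There it has the common gradient of $u$ and $u_R$, and

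$$v^2\nabla^2\tilde v=u^2\nabla^2u-u_R^2\nabla^2u_R.$$

Hence $\partial_t\tilde v=\mathcal F[u]-\mathcal F[u_R]=\mathcal F[\tilde v]$ at that point. Since $v$ is locally Lipschitz and semiconcave in $z$, it follows that $\partial_tv\ge\mathcal F[v]$ on $\{v>0\}$ in the sense of measures.

Multiply this inequality by $2Nv^{2N-1}$ and by a cutoff in $v/\delta$ that vanishes near zero. Then integrate, using

$$2Nv^{2N-1}\mathcal F[v]=\nabla\cdot B\,(v^{2N+1}\nabla v+z\,v^{2N}).$$

The cutoff contributes $O(\delta^{2N})$; for the drift term this is seen by one more integration by parts. Let $\delta\to0$ and then $\epsilon\to0$. The convergence in $\epsilon$ is monotone, hence uniform on compact sets by Dini's theorem. The claim follows.

Write $g=C_mu^{2N}$. Since $C_mv_+^{2N}\le\min[g(z),g(z+h)]$ for $|h|\le R$, we get

$$\sup_{t\ge0}\ \sup_{|h|\le R}\|g(t,\cdot+h)-g(t)\|_{L^1}\le2\Big[M-C_m\int v_+(0)^{2N}\Big]. \tag{23}$$

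The right side is independent of $B$ and tends to zero with $R$. The bound therefore passes to general tensors, and the orbit is relatively compact in $L^1$.

To identify the limit points, put $w=w_{1/2}$ and $\hat g=g_{1/2}$. Use the scalar product of $L^2(w\,dz)$ on the unit ball. The operator

$$\mathcal L_t=w^{-1}\nabla\cdot(\hat gB\nabla)=(m-1)(\tfrac12-V)\,{\rm tr}(B\nabla^2)-z\cdot B\nabla$$

is symmetric and nonpositive, and it does not raise the degree of a polynomial. It therefore preserves the finite-dimensional space $\mathcal V_k$ of polynomials of degree $k$ that are orthogonal to all lower degrees. Let $\mathcal U(t,s)$ be its propagator on $\mathcal V_k$, which is a contraction.

Given $\psi\in C_c^1(0,\infty)$, define $Z(t)\in\mathcal V_k$ by

$$(Z,\varphi)=\big\langle\psi(e)\,\varphi(z/\sqrt{2e})\big\rangle_+\qquad(\varphi\in\mathcal V_k).$$

Equations (14) and (15) give $\dot Z=\mathcal L_tZ+O(\int\sigma)$. Hence

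$$\|Z(t)-\mathcal U(t,s)Z(s)\|\le C\,[H(s)-H(t)]. \tag{24}$$

This also passes to general tensors, since $g\le g_{e_1}$ uniformly.

We next show that *under (8), every solution of $\dot U=\mathcal L_tU$ in $\mathcal V_k$, $k\ge1$, tends to zero.* Its dissipation $\mathcal E=\int\hat g\,\nabla U\cdot B\nabla U$ is integrable in time. Suppose that $U$ has a limit point $U_*\ne0$. Let $\mathcal S_*\ne\{0\}$ be the span of the values of $\nabla U_*$. On this subspace, $\int\hat g\,\nabla U_*\otimes\nabla U_*\ge4\gamma I$ for some $\gamma>0$.

Fix a starting time $s$. Let $\Pi(t)$ be the orthogonal projection onto $\Phi(t,s)\mathcal S_*$, and put $\alpha={\rm tr}(\Pi B)$. Then

$$\dot\Pi=[\Omega,\Pi],\qquad \Omega=\Pi B(I-\Pi)-(I-\Pi)B\Pi.$$

Define a rotation by $\dot Q=\Omega Q$, $Q(s)=I$, and put $W=U_*\circ Q^{-1}$. The values of $\nabla W$ lie in the range of $\Pi$, so $\dot W=-z\cdot(I-\Pi)B\nabla W$. The field $(I-\Pi)B\nabla W$ is divergence free, because $\nabla^2W(I-\Pi)=0$. Using $\nabla\hat g=-zw$ and integrating by parts gives

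$$\frac d{dt}(U,W)=\int\hat g\;\Pi\nabla U\cdot B\nabla W-2\int\hat g\;\nabla U\cdot B\nabla W. \tag{25}$$

The first term is at least $(4\gamma-C\|U-W\|)\alpha$, by equivalence of norms on $\mathcal V_k$. The second has modulus at most $C\sqrt{\alpha\mathcal E}\le\gamma\alpha+C\mathcal E$. As $\|W\|$ is constant and $\|U\|$ is nonincreasing,

$$\frac d{dt}\|U-W\|^2\le-2\,(3\gamma-C\|U-W\|)\,\alpha+C\mathcal E, \tag{26}$$

with constants independent of $s$.

Choose $s$ so that $\|U(s)-U_*\|$ and $\int_s^\infty\mathcal E$ are both small. Then (26) keeps $C\|U-W\|$ below $\gamma$ forever, and it gives $\int_s^\infty\alpha<\infty$. But $\Phi(t,s)$ multiplies volumes in $\mathcal S_*$ by $\exp(-\int_s^t\alpha)$, while (8) says that $\Phi(t,s)\to0$. This contradiction proves the assertion.

Since $H$ converges, letting $t\to\infty$ and then $s\to\infty$ in (24) shows that $Z(t)\to0$, for every $\psi$ and every $k\ge1$. Let $\tilde g$ be a limit point of the orbit, and put $\tilde\xi=P(\tilde g)+V$. For almost every $e$, the indicator of $\{\tilde\xi>e\}$ on the ball $V<e$ is then orthogonal to all the rescaled spaces $\mathcal V_k$, $k\ge1$. It is therefore constant almost everywhere, so each level is either full or empty.

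All levels below a full level are full. Hence $\tilde g=g_{c'}$ for some $c'$, and conservation of mass gives $c'=c$. This proves (I).

Three cases with constant $A$ and $D$ illustrate the results. We take $m>1$ and write $\vartheta=(\det\Sigma)^{(1-m)/2}$, so that

$$\dot\Gamma=2\vartheta\,e^{-tA}De^{-tA^T}.$$

First, suppose that $e^{tA}$ is bounded for $t\ge0$. This includes an inertial particle with friction and no confinement. Then *attraction holds if and only if ${\rm rank}\,[D,AD,\dots,A^{n-1}D]=n$*, which is Kalman's condition. If the rank is smaller, $a\cdot\Gamma a$ is constant for some $a\ne0$.

If the rank is $n$, the integral $\int_{t-1}^t|D^{1/2}e^{-sA^T}a|^2ds$ is bounded below for each $a\ne0$. Also $\vartheta(s)\ge\vartheta(t)/C$ on $[t-1,t]$, because $\det\Gamma$ is nondecreasing. A bounded $a\cdot\Gamma a$ would thus make $\vartheta$ integrable. By (6), $\Sigma$ would then be bounded and $\vartheta$ bounded below, which is impossible.

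Second, suppose that all eigenvalues of $A$ have negative real part and that Kalman's condition holds. A suitable multiple of the positive definite solution of $AX+XA^T=-2D$ is a stationary solution $\Sigma$ of (6). Then $\Gamma=e^{-tA}\Sigma e^{-tA^T}$ satisfies (9) with $t_i=iT$ for large $T$. Hence

$$H(t)\le\theta^{\lfloor t/T\rfloor}H(0)$$

for *all* data of finite free energy. This is a nonlinear counterpart of the exponential decay in [8]. It covers the Kramers equation with harmonic confinement and chains of oscillators with diffusion at one end.

Third, consider the chain

$$\partial_t\rho+\sum_{i<l}x_{i+1}\cdot\nabla_{x_i}\rho=\Delta_{x_l}\rho^m,\qquad x_i\in\mathbb R^d,\qquad \omega:=\frac{(m-1)dl^2}{2+(m-1)dl}.$$

Here $\widetilde D(\lambda t)=\delta_\lambda\widetilde D(t)\delta_\lambda$, where $\delta_\lambda$ multiplies the $i$th block by $\lambda^{l-i}$. If $\omega<1$, that is, $(m-1)dl(l-1)<2$, a multiple of $\int_0^ts^{-\omega}\widetilde D(s)\,ds$ solves the equation for $\Gamma$. It describes a point source. Starting the clock at $t=1$, condition (9) holds with $t_i=\lambda^i$ for large $\lambda$. Thus this solution attracts all integrable data of its mass, and $H$, if finite, decays at least as a power of $t$.

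If $\omega>1$, the inequality $\Gamma(t)\ge2\vartheta(t)\int_0^t\widetilde D$ gives $\vartheta\le Ct^{-\omega}$. The last diagonal block of $\Gamma$ is then bounded, and no solution (5) attracts all data. For $l=2$ the threshold is the exponent $1+1/d$ of [9].

Some limitations remain. The factor $\theta$ is not claimed to be optimal, and we do not know whether the upper bound in (9) is needed for (10). For $m<1$ we have treated only trapped data with $m>n/(n+2)$, and we have not established criterion (8). The periodic geometry of [10] is not covered.

In summary, for $\nu>\mu$ the maximum-entropy solutions of Eq. (2) govern the long-time behaviour of all solutions exactly when their comoving width diverges in every direction. This can be decided from the ordinary differential equation (6) alone. Under condition (9), each doubling of the width removes a fixed fraction of the excess free energy, whatever the rank of the diffusion tensor.
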